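\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref,enumitem}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\hhat}{\widehat{h}}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Preperiodic portraits in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed field of any characteristic. Given $\alpha\in K(t)$ and integers $M\ge0$, $N\ge1$, $d\ge2$, we ask whether some $c\in K$ makes $\alpha(c)$ a point of exact preperiod $M$ and exact eventual period $N$ for $z^d+c$. We list all cases in which the answer is no. For constant $\alpha$, the exceptions are exactly those found by Doyle in characteristic zero, unless $d$ is a power of the characteristic. We also extend to positive characteristic the theorem of Ghioca, Nguyen, and Tucker on portraits for arbitrary rational maps over function fields.
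\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\ge0$. A point $x$ has \textbf{portrait} $(M,N)$ for a map $\phi$ if $\phi^M(x)$ is the first periodic point in its orbit and has period $N$. Here and below, ``period'' means minimal period. We study the unicritical polynomials
\[
f_{d,c}(z):=z^d+c,\qquad d\ge2 .
\]
We write $d=qe$, where $q$ is the largest power of $p$ dividing $d$. (If $p=0$, the only ``power of $p$'' is $1$.) Thus $K$ contains exactly $e$ solutions of $\zeta^d=1$.

\begin{ques}\label{ques:main}
Let $\alpha\in K(t)$, $M\ge0$, $N\ge1$, and $d\ge2$. Is there a $c\in K$, not a pole of $\alpha$, such that $\alpha(c)$ has portrait $(M,N)$ for $f_{d,c}$?
\end{ques}

When there is, we say that $\alpha$ \textbf{realizes} $(M,N)$ in degree $d$. For $p=0$, Doyle treated constant $\alpha$ in \cite{D1} and general $\alpha$ in \cite{D2}. The case $p>0$ is posed as a problem in \cite[\S4]{D1}. The method of that paper depends on the smoothness of dynatomic curves, which can fail modulo $p$. For instance, if $p$ is odd and $d=p+1$, the period two curve is
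\[
(X^d+C)(X^d+C-X)^{p-1}+(X+1)^p=0,
\]
which is singular at $(-1,-2)$. The method of \cite{D2} depends on the $abc$-theorem, which fails for $p$th powers.

Positive characteristic also brings new exceptions. If $e=1$, then $f_{d,c}$ is a bijection of $K$, so it has no points with $M\ge1$. If $e=2$, then $\alpha=-t$ does not realize $(1,1)$: the other preimage $c$ of $f_{d,c}(-c)$ would have to be fixed, which forces $c=0$. For constant points, the first of these is the only new obstruction.

\begin{thm}\label{thm:const}
Let $K$ be algebraically closed of any characteristic, and let $x\in K$, $M\ge0$, $N\ge1$, $d\ge2$. If $d$ is a power of $p$, then $x$ realizes $(M,N)$ in degree $d$ if and only if $M=0$. Otherwise, $x$ realizes $(M,N)$ in degree $d$ if and only if
\[
(x,M)\ne(0,1)\quad\text{and}\quad(x,M,N,d)\notin\left\{\left(-\tfrac12,0,2,2\right),\left(\tfrac12,1,2,2\right),(\pm1,2,2,2)\right\}.
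\]
\end{thm}

This is a special case of our main theorem, which answers Question~\ref{ques:main} in full. For $p\ne2$ and $k\ge1$, define $R_k\in K(y)$ by
\[
R_k(s^2)=s\cdot\frac{(1+s)^k+(1-s)^k}{(1+s)^k-(1-s)^k},
\]
so that $R_1=1$ and $R_2=(1+y)/2$.

\begin{thm}\label{thm:main}
Let $K$ be algebraically closed of any characteristic, and let $\alpha\in K(t)$, $M\ge0$, $N\ge1$, $d\ge2$. Then $\alpha$ fails to realize $(M,N)$ in degree $d$ if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $e=1$ and $M\ge1$;
\item $M=1$ and $\alpha=0$;
\item $e=2$, $(M,N)=(1,1)$, and $\alpha=-t$;
\item $d=2$, $p\ne2$, and either
\begin{itemize}
\item $(M,N)=(0,2)$ and $\alpha=-1/2$;
\item $(M,N)=(1,1)$ and $1+2\alpha=R_k(1-4t)$ for some $k\ge1$;
\item $(M,N)=(1,2)$ and $1-2\alpha$ equals $0$, $R_k(y)$, or $y/R_k(y)$ for some $k\ge1$, where $y=-3-4t$; or
\item $(M,N)=(2,2)$ and $\alpha=\pm1$.
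\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}
Infinite families of exceptions for $(1,1)$ and $(1,2)$ were discovered in \cite{D2}, where they are described as orbits of M\"obius maps. For $(1,2)$ our list has one more orbit than the list in the arXiv version of \cite[Thm.~1.2]{D2}, even when $p=0$. It begins with $\alpha=2t+2$, which is easy to check directly. The point $-(2c+2)$ can have period two only if $(c+1)(4c+3)=0$. At $c=-1$ the point $\alpha(c)=0$ is periodic, and at $c=-3/4$ the point $\alpha(c)=1/2$ has portrait $(1,1)$.
\end{rem}

Question~\ref{ques:main} makes sense for any rational map $\phi\in L(z)$, where $L$ is the function field of a curve over $K$: one asks for a place of good reduction modulo which $\alpha\in\bbP^1(L)$ has portrait $(M,N)$. Call $(M,N)$ \textbf{admissible} for $(\phi,\alpha)$ if
\begin{enumerate}[label=(\roman*)]
\item $\phi$ has a point of portrait $(M,N)$ in $\bbP^1(\Lbar)$, and
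\item in case $M\ge1$, the point $\phi^M(\alpha)$ has a preimage other than $\phi^{M-1}(\alpha)$.
\end{enumerate}
Both conditions are necessary, since periodic points and preimages lift from a good reduction, and a periodic point always has a periodic preimage. For $p=0$, Ghioca, Nguyen, and Tucker \cite[Thm.~1.3]{GNT} showed that these are the only obstructions, up to finitely many portraits. This settled the function field form of a conjecture of Ingram--Silverman \cite{IS} and Faber--Granville \cite{FG}. They left the case $p>0$ open, and we prove it as well.

\begin{thm}\label{thm:general}
Suppose $p>0$. Let $\phi\in L(z)$ have degree at least $2$, and let $s\ge0$. There is a finite set $\mathcal Z$ of portraits, depending only on $L$, $\phi$, and $s$, with the following property. For every $\alpha\in\bbP^1(L)$ of positive canonical height, every set $S$ of at most $s$ places of $L$, and every admissible $(M,N)\notin\mathcal Z$, there is a place of good reduction outside $S$ modulo which $\alpha$ has portrait $(M,N)$.
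\end{thm}

The closest earlier result in characteristic $p$ is due to Carney, Hindes, and Tucker \cite{CHT}. They find primitive prime divisors of $\phi^n(\alpha)-\beta$ for a non-isotrivial polynomial $\phi$ and a fixed $\beta$ outside the orbit of $\alpha$. For portraits the target $\beta$ moves with $M$, so we need a uniform version of their theorem on iterated preimages.

The paper is arranged as follows. In \S\ref{sec:dyn} we recall dynatomic polynomials and reduce Question~\ref{ques:main} to a question about nonzero periodic points. Theorems~\ref{thm:const} and~\ref{thm:main} are proved in \S\ref{sec:exact}. As in \cite{GNT,D2}, the underlying tool is the $abc$-theorem of Mason and Stothers \cite{Mason,Stothers}. The new point is to determine exactly how much inseparability can occur and to differentiate with respect to the corresponding power of $t$. Theorem~\ref{thm:general} is proved in \S\ref{sec:general}, and \S\ref{sec:further} contains two open problems.

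\section{Dynatomic polynomials and marked points}\label{sec:dyn}

\subsection{Dynatomic polynomials}
The \textbf{dynatomic polynomials} $\Phi_N\in\bbZ[X,C]$ are defined by
\begin{equation}\label{eq:factor}
f_{d,C}^N(X)-X=\prod_{n\mid N}\Phi_n(X,C);
\end{equation}
see \cite[Thm.~4.5]{Sil}. The degree of $\Phi_N$ in $X$ is $D(N):=\sum_{n\mid N}\mu(N/n)d^n$.

\begin{lem}\label{lem:formal}
Let $x,c\in K$ satisfy $\Phi_N(x,c)=0$, so that $x$ has period dividing $N$ for $f_{d,c}$. If the period is less than $N$, then $\Phi_n(x,c)=0$ for a proper divisor $n$ of $N$. If $p\mid d$, or if the cycle of $x$ contains $0$, then the period is $N$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:factor}. In the situation of the second, $(f^N_{d,c})'(x)=0$. Hence $x$ is a simple root of $f_{d,c}^N(X)-X$, and only one factor in \eqref{eq:factor} vanishes at $(x,c)$.
\end{proof}

\begin{lem}\label{lem:degree}
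If $N\ge2$, then $D(N)\ge d^N-d^{N-1}$. If moreover $d\ge3$ or $N\ge4$, then $D(N)\ge d^{N-1}+3$.
\end{lem}

\begin{proof}
By \eqref{eq:factor}, $d^N-D(N)\le\sum_{1\le n\le N/2}d^n\le d^{N-1}$. This gives the first bound, and also the second when $d\ge3$. If $d=2$ and $N\ge5$, the sum is at most $2^{N-2}-2$, which suffices. Finally, $D(4)=12$ when $d=2$.
\end{proof}

\subsection{Marked points}
Let $\beta=a/b\in K(t)$ with $a,b\in K[t]$ coprime. We use the notation
\[
\beta_n:=f_{d,t}^n(\beta),\qquad w:=\beta-t=A/b,\qquad H:=\max\{\deg a,\ \deg b+1/d\},
\]
where $A=a-tb$. (The number $H$ is the canonical height of $\beta$; compare \cite[\S2]{D2}.) We write $v_c$ for the order of vanishing at $t=c$.

By induction, for $n\ge1$ we have $\beta_n=a_n/b^{d^n}$, where $a_n$ is coprime to $b$ and has degree $d^nH$. In particular $\beta_n$ has a pole at infinity. Since $\deg(ab^{d^n-1})<d^nH$, the function $\beta_n-\beta$ has $d^nH$ zeros in $K$, counted with multiplicity, and none of them is a pole of $\beta$. By M\"obius inversion,
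\begin{equation}\label{eq:zeros}
\Phi_N(\beta,t)\text{ has exactly }D(N)H>0\text{ zeros in }K\text{, none of them a pole of }\beta.
\end{equation}
If $\deg a>\deg b$, then $H=\deg a\ge\deg A$ and $\deg b\le H-1$. Otherwise $H=\deg b+1/d$ and $\deg A=\deg b+1$. In both cases,
\begin{equation}\label{eq:degs}
\deg A+\deg b\le dH,\qquad \deg A+\deg b<2H+1,\qquad \deg a+\deg A+\deg b<3H+1 .
\end{equation}

Call $c\in K$ an \textbf{$N$-good parameter} for $\beta$ if $\beta(c)$ is finite, nonzero, and of period $N$ for $f_{d,c}$. The following reduction is from \cite[\S3]{D2}.

\begin{lem}\label{lem:reduce}
Let $M\ge1$ and $\beta=f_{d,t}^{M-1}(\alpha)$. Then $\alpha$ realizes $(M,N)$ if and only if $\beta$ realizes $(1,N)$. This happens if and only if $\zeta\beta$ has an $N$-good parameter for some $\zeta\ne1$ with $\zeta^d=1$.
\end{lem}

\begin{proof}
The functions $\alpha$ and $\beta$ have the same poles in $K$, which gives the first claim. A periodic point has exactly one periodic preimage. So $x$ has portrait $(1,N)$ precisely when some other preimage of $f_{d,c}(x)$ has period $N$. Such a preimage has the form $\zeta x$ with $\zeta\neq1$ and $x\ne0$.
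\end{proof}

\section{Formal periods and exact periods}\label{sec:exact}

Most of Theorem~\ref{thm:main} will follow from the next statement, whose proof occupies \S\S\ref{sec:wild}--\ref{sec:three}.

\begin{prop}\label{prop:good}
Suppose $e\ge2$, and let $\beta\in K(t)$ be nonzero.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $N\ge2$ and $(d,N)\ne(2,2)$, then $\beta$ has an $N$-good parameter.
\item If $p\mid d$ and $\beta\ne t$, then $\beta$ has a $1$-good parameter.
\end{enumerate}
\end{prop}

Suppose first that $\beta=t$ and $N\ge2$. By \eqref{eq:zeros} and Lemma~\ref{lem:formal}, there is a $c$ for which $0$ has period $N$. Its image $c$ is nonzero and has period $N$, so $c$ is $N$-good. We may therefore assume that $w\ne0$. We argue by contradiction and suppose that
\begin{equation}\label{eq:star}\tag{$*$}
\beta\text{ has no $N$-good parameter.}
\end{equation}
Write $\Phi:=\Phi_N(\beta,t)$ and $F:=\beta_N-\beta=\beta_{N-1}^d-w$.

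\subsection{Degree divisible by the characteristic}\label{sec:wild}
Suppose $p\mid d$, so that $q\ge2$ and $d\ge6$. Let $T\subset K$ be the set of zeros of $\Phi$. By Lemma~\ref{lem:formal} and \eqref{eq:star}, $\beta$ vanishes on $T$. Hence $|T|\le\deg a\le H$.

Let $Q$ be the largest divisor of $q$ such that $w$ is a $Q$th power, say $w=w_0^Q$. Then $F=G^Q$, where $G:=\beta_{N-1}^{d/Q}-w_0$. For $c\in T$ we have $v_c(\Phi)\le Qv_c(G)\le Q(1+v_c(G'))$. Thus, if $G'\neq0$,
\begin{equation}\label{eq:wild}
D(N)H\le Q|T|+Q\nu,
\end{equation}
where $\nu$ counts, with multiplicity, the zeros of $G'$ in $K$ that are not poles of $\beta$.

\textbf{Case 1:} $Q<q$. Then $p$ divides $d/Q$ and $w_0$ is not a $p$th power, so $G'=-w_0'\ne0$. The numerator of $w_0'$ has degree at most $(\deg A+\deg b)/Q-1$, so $Q\nu<2H$ by \eqref{eq:degs}. Now \eqref{eq:wild} gives $d\le D(N)<Q+2\le d/4+2$, which is false.

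\textbf{Case 2:} $Q=q$. Then $w'=0$, so $\beta_n'=1$ for all $n\ge0$. As $\beta'$ does not vanish at infinity, $\beta$ has a pole there, and $H=\deg a>\deg b$. We have
\[
G'=e\beta_{N-1}^{e-1}-w_0'.
\]
Put $k=(e-1)d^{N-1}$. The polynomial $b^k\beta_{N-1}^{e-1}$ has degree $kH$. Since $b$ is the $q$th power of the denominator of $w_0$, the function $b^kw_0'$ is also a polynomial. Its degree is less than $k\deg b+(H-\deg b)\le kH$. Hence $G'\ne0$ and $\nu\le kH$, and \eqref{eq:wild} becomes
\[
D(N)H\le q|T|+(d^N-qd^{N-1})H.
\]
If $N\ge2$, Lemma~\ref{lem:degree} gives $(q-1)d^{N-1}\le q$, which is false. If $N=1$, we get $H\le|T|$. But $0$ is fixed by $f_{d,c}$ only when $c=0$, so $T=\{0\}$ and $H=1$. Then $\beta$ is a linear polynomial with $\beta(0)=0$ and $\beta'=1$. This means $\beta=t$, which was excluded.

\subsection{Degree prime to the characteristic}\label{sec:tame}
Suppose that $p\nmid d$ and $N\ge2$, and that $d\ge3$ or $N\ge4$. Let $Q$ be the largest power of $p$ such that
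\[
Q\mid d-1\quad\text{and}\quad\beta/t\in K(t^Q).
\]
Put $\tau=t^Q$, $m=(d-1)/Q$, and $\eta_n=\beta_n/t$. Then
\[
\eta_{n+1}=\tau^m\eta_n^d+1,
\]
so every $\eta_n$ lies in $K(\tau)^\times$. Consequently $\beta_n$, $w$, $F$, and the $\Phi_n(\beta,t)$ all have order divisible by $Q$ at every $c\in K^\times$. Let $\theta$ be the derivation $\tau\,d/d\tau$ of $K(\tau)$, and let $\ell(g)=\theta g/g$. The maximality of $Q$ says that
\begin{equation}\label{eq:max}
m\ne0\text{ in }K\quad\text{or}\quad\theta\eta_0\ne0.
\end{equation}
For $g\in K(\tau)^\times$, the function $\ell(g)$ is regular at $0$ and $\infty$. Its poles lie among the zeros and poles of $g$, and are simple as functions of $\tau$. Orders and degrees are measured in $t$ unless we say otherwise. We write $Z(g)$ for the number of zeros of $g$ in $K^\times$, counted with multiplicity. Finally, set
\[
u:=\frac{\beta_{N-1}^d}{w}=\frac{\tau^m\eta_{N-1}^d}{\eta_0-1},\qquad\lambda:=\ell(u)=m+d\,\ell(\eta_{N-1})-\ell(\eta_0-1).
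\]

\begin{lem}\label{lem:nonzero}
Under assumption \eqref{eq:star}, we have $\lambda\ne0$.
\end{lem}

\begin{proof}
Suppose $\lambda=0$, so that
\[
\rho:=\ell(\eta_{N-1})=\frac{\ell(\eta_0-1)-m}{d}.
\]
Put $g=\tau^m\eta_{N-2}^d=\eta_{N-1}-1$. Then $\theta g=\rho(g+1)$, that is,
\begin{equation}\label{eq:g}
g\cdot(\ell(g)-\rho)=\rho .
\end{equation}

\textbf{Case 1:} $\rho\ne0$. Let $T\subset K^\times$ be the set of points at which $\rho$ or $\ell(g)$ has a pole. By \eqref{eq:g}, $g$ is a quotient of two polynomials in $\tau$ of degree at most $|T|$. So $\deg g\le Q|T|$. Every point of $T$ is a zero of $\beta_{N-2}$, $w$, or $1/\beta$.

Let $\epsilon=1$ if $\beta(0)=0$, and let $\epsilon=0$ otherwise. Note that $\beta_n(0)=0$ if and only if $\beta(0)=0$. Therefore
\[
\deg g=\deg(\beta_{N-1}/t)\ge d^{N-1}H-\epsilon\quad\text{and}\quad Z(\beta_{N-2})\le d^{N-2}H-\epsilon .
\]
Together with \eqref{eq:degs}, this yields
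\[
d^{N-1}H\le d^{N-2}H+\deg A+\deg b\le(d^{N-2}+d)H.
\]
This is false if $d\ge3$ and $N\ge3$, and also if $d=2$ and $N\ge4$.

There remains $N=2$, $d\ge3$. If $c\in K^\times$ is a zero of $w$, then $\beta(c)=c$. We must have $\beta_1(c)\ne0$, for otherwise $c\mapsto0\mapsto c$ would make $c$ a $2$-good parameter. So $\rho=\ell(\eta_1)$ is regular at $c$. Hence $T$ consists of zeros and poles of $\beta$, and $dH-\epsilon\le Z(\beta)+Z(1/\beta)\le2H-\epsilon$. This is again false.

\textbf{Case 2:} $\rho=0$. Then $\ell(\eta_0-1)=m$, and \eqref{eq:max} forces $m\ne0$ in $K$. Also $\ell(g)=0$ by \eqref{eq:g}, so $\ell(\eta_{N-2})$ is the nonzero constant $\rho_1:=-m/d$.

If $N=2$, we obtain $\theta\eta_0=m(\eta_0-1)=-m\eta_0/d$. Hence $(d+1)\eta_0=d$, so $\eta_0$ is constant. The same equations then give both $\eta_0=1$ and $\eta_0=0$, which is absurd.

If $N\ge3$, put $g_1=\tau^m\eta_{N-3}^d=\beta_{N-3}^d/t$. The computation that gave \eqref{eq:g} now gives $1/g_1=\ell(g_1)/\rho_1-1$. As a function of $\tau$, the right side has only simple poles, all in $K^\times$. Every pole of the left side in $K^\times$ has order divisible by $d$. So $1/g_1$ has no poles and is constant. This is impossible, since $v_0(g_1)\equiv-1\pmod d$.
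\end{proof}

We now compare the zeros and poles of $\lambda$. Counting poles gives
\begin{equation}\label{eq:upper}
\deg\lambda\le Z(\beta_{N-1})+Z(w)+Z(1/\beta)\le d^{N-1}H+\deg A+Z(1/\beta).
\end{equation}

Let $c\in K^\times$ be a zero of $\Phi$. We claim that $w(c)\ne0$. Otherwise $\beta(c)=c$ is periodic, so its cycle contains its only preimage $0$, and $c$ is $N$-good by Lemma~\ref{lem:formal}. Since $u-1=F/w$, it follows that $u(c)=1$ and
\[
v_c(\lambda)\ge v_c(F)-Q.
\]
If $\beta(c)\ne0$, then $\beta(c)$ has period less than $N$ by \eqref{eq:star}. A second factor in \eqref{eq:factor} then vanishes, so $v_c(F)\ge v_c(\Phi)+Q$. If $\beta(c)=0$, then $v_c(\beta)\ge Q$. In both cases,
\begin{equation}\label{eq:local}
v_c(\lambda)\ge v_c(\Phi)-v_c(\beta).
\end{equation}

The point $c=0$ contributes a saving of one, in one of two ways.
\begin{itemize}
\item Suppose $\beta$ has a zero or pole at $0$. Then $0$ is not a zero of $\Phi$, by \eqref{eq:zeros} and Lemma~\ref{lem:formal}. Also $Z(\beta)+Z(1/\beta)\le\deg a+\deg b-1$.
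\item Suppose $v_0(\beta)=0$. Then $Q=1$, the functions $u$ and $w$ are units at $0$, and $\lambda=tu'/u$ vanishes at $0$. If $\Phi$ vanishes at $0$, then $v_0(\lambda)\ge v_0(F)\ge v_0(\Phi)+1$, as before. So $v_0(\lambda)\ge v_0(\Phi)+1$ in any case.
\end{itemize}
Sum \eqref{eq:local} over the zeros of $\Phi$ in $K^\times$, and combine the result with \eqref{eq:zeros}, \eqref{eq:upper}, and \eqref{eq:degs}. In either situation we find
\[
D(N)H+1\le d^{N-1}H+\deg a+\deg A+\deg b<(d^{N-1}+3)H+1 .
\]
This contradicts Lemma~\ref{lem:degree}.

\subsection{Period three in degree two}\label{sec:three}
The last case of Proposition~\ref{prop:good} is $(d,N)=(2,3)$ with $p\ne2$. We use the parametrization of $3$-cycles from \cite{WR}:
\[
z_0=\frac{x^3+2x^2+x+1}{2x(x+1)},\qquad z_1=\frac{x^3-x-1}{2x(x+1)},\qquad z_2=-\frac{x^3+2x^2+3x+1}{2x(x+1)},\qquad t=z_1-z_0^2 .
\]
With indices taken modulo $3$, we have $z_i^2+t=z_{i+1}$. The automorphism $\sigma(x)=-1-1/x$ satisfies $z_i\circ\sigma=z_{i+1}$ and $t\circ\sigma=t$. Moreover,
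\[
z_0+z_1=x,\qquad z_0-z_1=\frac{x^2+x+1}{x(x+1)},\qquad z_1-z_2=x(z_0-z_1).
\]
At each of the three \emph{cusps} $x=0,-1,\infty$, every $z_i$ has a simple pole and $t$ has a double pole. These functions have no other poles. Regard $\beta$ as a function of $x$ and put
\[
u=\frac{x(\beta-z_0)}{(x+1)(\beta-z_1)},\qquad\text{so that}\qquad1-u=\frac{\beta-z_2}{(x+1)(\beta-z_1)}.
\]

Since $\beta$ has even order at the cusps, each $\beta-z_i$ has a pole of order exactly $2(H-\deg b)$ at each cusp. There are two consequences. First, $\beta-z_i$ has degree $6H$. Second, $u$ has a simple zero at $x=0$, so $u$ is a separable map.

The roots of $x^2+x+1$ are fixed by $\sigma$. At such a root the three functions $\beta-z_i$ therefore have the same order, which is at most the order of $z_0-z_1$. So $u$ is not $0$, $1$, or $\infty$ there, and these roots account for at most two zeros of $\beta-z_0$, counted with multiplicity. At any other zero of $\beta-z_0$ the values $z_i$ are distinct, and $u$ vanishes to the same order as $\beta-z_0$. Including $x=0$, we get $\deg u\ge6H-1$.

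Let $r$ be the number of distinct zeros of $\beta-z_0$ at which $x^2+x+1\ne0$. At such a point $z_0$ has period $3$, so \eqref{eq:star} forces $\beta=z_0=0$. Then $x=z_0+z_1=t$, so distinct such points give distinct zeros of $\beta\in K(t)$. Hence $r\le\deg a\le H$.

At a pole of $\beta$ other than a cusp, $u$ takes the value $x/(x+1)\ne0,1,\infty$. Using the symmetry $\sigma$, we conclude that $u^{-1}\{0,1,\infty\}$ has at most $3+3r$ points. The Riemann--Hurwitz formula for the separable map $u$ gives $\deg u+2\le3+3r$. Thus $6H\le3r+2$. This is impossible, since $H\ge\max\{r,1/2\}$. The proof of Proposition~\ref{prop:good} is complete. \qed

\subsection{Periods one and two in degree two}
Throughout this subsection $d=2$ and $p\ne2$.

\begin{lem}\label{lem:pell}
Let $R\in K(y)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item every $y_0\in K^\times$ with $R(y_0)^2=y_0$ satisfies $R(y_0)=1$;
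\item $R$ is $0$, $R_k$, or $y/R_k$ for some $k\ge1$.
\end{enumerate}
Among these functions, $R(0)\ne0$ exactly for the $R_k$, and $R(1)=1$ except when $R=0$.
\end{lem}

\begin{proof}
Put $y=s^2$ and $u=(R-s)/(R+s)$. Then $u(-s)=1/u(s)$, so $u$ has no zero or pole at $s=0$ or $s=\infty$. For $s_0\in K^\times$, we have $u(s_0)=0$ if and only if $R(s_0^2)=s_0$. So (A) says that $u$ has no zero except possibly $s=1$. By the symmetry of $u$, this means that
\begin{equation}\label{eq:unit}
u=\kappa\left(\frac{1-s}{1+s}\right)^k,\qquad\kappa=\pm1,\quad k\ge0 .
\end{equation}
Now $R=s(1+u)/(1-u)$, and $u=1$ cannot occur. The case $\kappa=1$ gives $R_k$. The case $\kappa=-1$ gives $y/R_k$, or $0$ if $k=0$. Finally, $u(0)=-1$ exactly when $R(0)=0$, and $u(1)=0$ exactly when $k\ge1$.
\end{proof}

\begin{prop}\label{prop:quad}
For $N\le2$ and $(M,N)\ne(0,1)$, the points that fail to realize $(M,N)$ in degree $2$ are exactly those listed in Theorem~\ref{thm:main}\textup{(D)}.
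\end{prop}

\begin{proof}
We have $\Phi_1=X^2-X+C$ and $\Phi_2=X^2+X+C+1$. Their only common zero is $(-1/2,-3/4)$. We apply Lemmas~\ref{lem:reduce} and~\ref{lem:pell}.
\begin{itemize}
\item For $(0,2)$, put $y=-3-4t$ and $R=1+2\alpha$, so that $4\Phi_2(\alpha,t)=R^2-y$. Failure means that $R^2=y$ has no solution in $K^\times$. This happens only for $R=0$.
\item For $(1,1)$, put $y=1-4t$ and $R=1+2\alpha$, so that $4\Phi_1(-\alpha,t)=R^2-y$. Failure means that $R=1$ at every solution of $R^2=y$ in $K$. So $R=R_k$.
\item For $(1,2)$, put $y=-3-4t$ and $R=1-2\alpha$, so that $4\Phi_2(-\alpha,t)=R^2-y$. Failure is exactly condition (A) of Lemma~\ref{lem:pell}.
\end{itemize}

Now let $M\ge2$, and suppose that $\alpha$ fails to realize $(M,N)$. Then $\beta=f_{2,t}^{M-1}(\alpha)$ fails to realize $(1,N)$, and $\beta-t$ is a square in $K(t)=K(y)$. Let $R$ and $y$ be attached to $\beta$ as above. Then
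\[
P:=4(\beta-t)=\begin{cases}y-3+2R&\text{if }N=1,\\ y+5-2R&\text{if }N=2.\end{cases}
\]
If $R=0$, then $P$ is not a square. Otherwise $k\ge1$ in \eqref{eq:unit}. Write $k=rk_0$, with $r$ a power of $p$ and $p\nmid k_0$. Each solution $v\ne\pm1$ of $v^{k_0}=\kappa$ gives, through $v=(1-s)/(1+s)$, a pole of $P$ of odd order $r$ at some $y\in K^\times$. So there are no such solutions, and only three possibilities remain.

If $(\kappa,k_0)=(1,1)$, then $R=y^{(1-r)/2}$, and $P$ has a simple pole at infinity.

If $(\kappa,k_0)=(-1,1)$, then $N=2$ and $P=y+5-2y^{(r+1)/2}$. For $r=1$ this is not a square. For $r>1$ we have $P'=1-y^{(r-1)/2}$ and $P-2yP'=5-y$. A square root of $P$ would be a polynomial of degree $(r+1)/4$ dividing both $P'$ and $5-y$. This forces $r=3$ and $P'(5)=0$, whereas $P'(5)=-4$ when $r=3$.

If $(\kappa,k_0)=(1,2)$, then $2R=y^{(1-r)/2}+y^{(1+r)/2}$. For $r>1$, the poles of $P$ at $0$ and $\infty$ have orders $(r-1)/2$ and $(r+1)/2$, and one of these is odd. For $r=1$, we get $P=2y-2$ if $N=1$ and $P=4$ if $N=2$.

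Hence $N=2$ and $\beta=t+1$, so $f_{2,t}^{M-2}(\alpha)=\pm1$. Every element of $f_{2,t}(K(t))$ has a pole at infinity, so $M=2$ and $\alpha=\pm1$. Conversely, $\pm1$ fail to realize $(2,2)$, because $t+1$ fails to realize $(1,2)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, Proposition~\ref{prop:quad}, and the discussion in the introduction, all the listed cases are failures. We show that there are no others.

Let $M=0$. If $p\mid d$, or $\alpha=0$, or $N=1$, then any zero of $\Phi_N(\alpha,t)$ realizes $(0,N)$, by \eqref{eq:zeros} and Lemma~\ref{lem:formal}. The remaining cases are covered by Propositions~\ref{prop:good} and~\ref{prop:quad}.

Let $M\ge1$, and suppose that neither (A) nor (B) holds. Then $e\ge2$ and $\beta:=f_{d,t}^{M-1}(\alpha)\ne0$. Proposition~\ref{prop:quad} handles $d=2$, $N\le2$. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:good}(A) handle all other cases with $N\ge2$. So assume $N=1$ and $d\ge3$.

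If $e=2$, then $p\mid d$. By Proposition~\ref{prop:good}(B), $-\beta$ has a $1$-good parameter unless $\beta=-t$. Since $-2t$ is not a $d$th power, $\beta=-t$ forces $M=1$. This is case (C).

If $e\ge3$, consider the numerators $a^d+tb^d-\zeta ab^{d-1}$ of $\Phi_1(\zeta\beta,t)$, where $\zeta^d=1$ and $\zeta\ne1$. They have the same degree and the same leading coefficient. If $\zeta\beta$ has no $1$-good parameter, then $0$ is the only root of the corresponding numerator. Were this so for two values of $\zeta$, the two numerators would be equal, giving $a=0$. Hence $\alpha$ realizes $(M,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
If $R$ is constant, then the function $u$ in \eqref{eq:unit} has degree at most one. So the only constants in Lemma~\ref{lem:pell}(B) are $0$ and $R_1=1$. Now read off the constant points from Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary rational maps}\label{sec:general}

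We now assume $p>0$ and prove Theorem~\ref{thm:general}. Let $d=\deg\phi$. Let $h$ be the height on $\bbP^1(\Lbar)$, normalized so that an element $u$ of a finite extension $E/L$ has degree $[E:L]h(u)$ as a function on the curve of $E$. The canonical height satisfies $\hhat\circ\phi=d\,\hhat$ and $\hhat=h+O(1)$. We will use the Liouville inequality:
\begin{equation}\label{eq:liouville}
\text{distinct $x,y\in\bbP^1(E)$ are congruent at no more than $[E:L](h(x)+h(y))$ places of $E$.}
\end{equation}

\subsection{Cross-ratios of preimages}
In this subsection $\phi$ is \textbf{non-isotrivial}, that is, not conjugate over $\Lbar$ to an element of $K(z)$. A point is \textbf{exceptional} if its backward orbit is finite. Such points are periodic, and $\phi$ has at most two of them \cite[\S1.2]{FRL}.

The first lemma is \cite[Thm.~3.1]{CHT}. It is stated there over global fields, so we recall the argument.

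\begin{lem}\label{lem:cht}
If $\beta\in\bbP^1(\Lbar)$ is not exceptional, then some $\phi^{-k}(\beta)$ contains four distinct points whose cross-ratio is not in $K$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.9]{Baker}, there is a place at which $\phi$ does not have potentially good reduction. By \cite[Thms.~A and E]{FRL}, the iterated preimages of $\beta$ equidistribute, on the Berkovich line at that place, to a measure without atoms. Choose a type II point strictly between two points of the support of this measure. After a change of coordinate, both of the open discs $|z|<1$ and $|z|>1$ have positive mass. So for large $k$, the set $\phi^{-k}(\beta)$ contains distinct finite points $a_1,a_2$ in the first disc and $b_1,b_2$ in the second. The cross-ratio $(a_1-a_2)(b_1-b_2)/\big((a_1-b_1)(a_2-b_2)\big)$ is nonzero and has absolute value less than $1$. It is therefore not in $K$.
\end{proof}

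We need to bound both $k$ and the inseparability of the cross-ratio independently of $\beta$.

\begin{lem}\label{lem:uniform}
There are an integer $k_0$ and a power $Q$ of $p$ with the following property. If $\beta$ is not exceptional and $[L(\beta):L]\le d$, then for some $k\le k_0$ there are four distinct points of $\phi^{-k}(\beta)$ whose cross-ratio is not a $Q$th power in the field that they generate over $L$.
\end{lem}

\begin{proof}
Let $x$ be transcendental over $L$, and let $\Omega$ be an algebraic closure of $L(x)$. Let $\Lambda\subset\Omega$ be the set of cross-ratios of four distinct points of $\phi^{-k}(x)$, as $k$ varies. We claim that $L$ is algebraic over $K(\Lambda)$.

Suppose not. Then $K(\Lambda)$ has transcendence degree at most one over $K$ and contains no element of $\Lbar\setminus K$. So $\Lambda$ is algebraic over $K(\lambda)$ for some $\lambda\in\Omega\setminus\Lbar$. For $c\in K$, choose a place $\pi_c:\Omega\to\Lbar\cup\{\infty\}$ that is the identity on $\Lbar$ and sends $\lambda$ to $c$. It maps $\Lambda$ into $K\cup\{\infty\}$. Since $x$ and $\lambda$ are nonconstant functions on a curve over $\Lbar$, we can choose $c$ so that $\beta=\pi_c(x)$ is not exceptional. The place $\pi_c$ maps $\phi^{-k}(x)$ onto $\phi^{-k}(\beta)$ for every $k$. Hence all cross-ratios of four distinct points of $\phi^{-k}(\beta)$ lie in $K$, contrary to Lemma~\ref{lem:cht}. This proves the claim.

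Fix $\xi\in L\setminus L^p$. By the claim there are $\lambda_1,\dots,\lambda_m\in\Lambda$ and polynomials $G_j$ over $K$ such that
\[
\sum_{j=0}^rG_j(\lambda_1,\dots,\lambda_m)\,\xi^j=0,\qquad G_r(\lambda_1,\dots,\lambda_m)\ne0 .
\]
The $m$ quadruples involved lie in sets $\phi^{-k}(x)$ with $k$ at most some $k_0$. They are rational on a curve over $\Lbar$ that is finite over the $x$-line. For all $\beta$ outside a finite set, specializing at a point of this curve above $x=\beta$ keeps the points of each quadruple distinct and keeps $G_r$ nonzero.

Take such a $\beta$ with $[L(\beta):L]\le d$, and let $E$ be generated over $L$ by the specialized points. Then $[E:L]\le n:=d^{1+4mk_0}$. Let $Q>rn$ be a power of $p$, and suppose that all $m$ specialized cross-ratios lie in $E^Q$. Then $\xi$ has degree at most $r$ over $E^Q$. This degree is a power $r'$ of $p$, and $\xi^{r'}\in E^Q$. So $\xi$ is a $(Q/r')$th power in $E$. Since $\xi\notin L^p$, this gives $[E:L]\ge Q/r'>n$, a contradiction. Thus one of the specialized quadruples has the required property.

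For the finitely many remaining $\beta$, apply Lemma~\ref{lem:cht} and enlarge $k_0$ and $Q$.
\end{proof}

The idea of the next lemma, that a nonconstant cross-ratio restores the $abc$-theorem in characteristic $p$, goes back to Voloch \cite{Voloch} and Wang \cite{Wang}.

\begin{lem}\label{lem:abc}
Let $\eta_1,\dots,\eta_4\in\bbP^1(\Lbar)$ be distinct, and let $E$ be the field that they generate over $L$. Suppose that $[E:L]\le n$ and that their cross-ratio is not in $E^Q$, where $Q$ is a power of $p$. Then any $\gamma\in\bbP^1(L)$ different from the $\eta_i$ is congruent to some $\eta_i$ at no fewer than
\[
h(\gamma)/Q-C\Big(1+\sum_ih(\eta_i)\Big)
\]
places of $E$, where $C$ depends only on $L$ and $n$.
\end{lem}

\begin{proof}
Put $B=1+\sum h(\eta_i)$. For function fields $E_1\subset E_2=E_1(\eta)$ over $K$ with $\eta\notin K$, Castelnuovo's inequality \cite[Thm.~3.11.3]{Sti} gives the genus bound
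\[
g(E_2)\le[E_2:E_1]\big(g(E_1)+[E_2:K(\eta)]\big).
\]
Adjoining the $\eta_i$ one at a time, we get $g(E)=O(B)$.

For $j=3,4$, let $u_j$ be the image of $\gamma$ under the M\"obius map that sends $(\eta_1,\eta_2,\eta_j)$ to $(0,\infty,1)$. Then $h(u_j)\ge h(\gamma)-O(B)$. The quotient $u_3/u_4$ is a cross-ratio of the $\eta_i$, so some $u_j$ is not in $E^Q$. Write this $u_j$ as $u^{Q'}$, where $Q'<Q$ is a power of $p$ and $u\notin E^p$. By Riemann--Hurwitz, $u$ takes one of the values $0,1,\infty$ at no fewer than $h(u_j)/Q+2-2g(E)$ places. At each of these places, either $\gamma$ is congruent to some $\eta_i$, or two of the $\eta_i$ are congruent. The latter happens at $O(B)$ places, by \eqref{eq:liouville}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Add the places of bad reduction to $S$. All implied constants below depend only on $L$, $\phi$, and $s$. In Cases 1 and 2 we assume that $\phi$ is non-isotrivial. By \cite[Thm.~1.6]{Baker}, there is then an $\varepsilon>0$ such that only finitely many points of $\bbP^1(L)$ have canonical height at most $\varepsilon$. After shrinking $\varepsilon$, we have $\hhat(\alpha)\ge\varepsilon$ for all $\alpha$ under consideration.

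\textbf{Case 1:} \emph{$N$ is large.} If $M=0$, put $\delta=\beta=\alpha$. If $M\ge1$, put $\delta=\phi^{M-1}(\alpha)$ and use admissibility to choose $\beta\ne\delta$ with $\phi(\beta)=\phi(\delta)$. Then $[L(\beta):L]\le d$ and $H:=\hhat(\beta)=\hhat(\delta)\ge\varepsilon$. In particular $\beta$ is not exceptional.

Choose $\eta_1,\dots,\eta_4\in\phi^{-k}(\beta)$ as in Lemma~\ref{lem:uniform}. They have height $O(H)$, and they generate a field $E$ of bounded degree over $L$, over which $\beta$ is defined. For $N>k_0$, the point $\gamma=\phi^{N-k}(\delta)$ has larger canonical height than the $\eta_i$. By Lemma~\ref{lem:abc}, the congruence $\phi^N(\delta)\equiv\beta$ holds at no fewer than
\[
d^{N-k_0}H/Q-O(H)
\]
places of $E$ not above $S$.

Discard the places at which $\phi^j(\delta)\equiv\beta$ for some $1\le j\le N/2$. If $M\ge1$, also discard those at which $\delta\equiv\beta$. By \eqref{eq:liouville}, this removes $O(d^{N/2}H)$ places. So a place remains once $N\ge N_0$, where $N_0$ is independent of $\alpha$, $M$, and $S$. Since $\phi^j(\beta)=\phi^j(\delta)$ for $j\ge1$, the point $\beta$ has period exactly $N$ modulo this place. If $M\ge1$, then $\delta$ reduces to a second preimage of $\phi(\beta)$, so it has portrait $(1,N)$. In either case $\alpha$ has portrait $(M,N)$ modulo the place of $L$ below.

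\textbf{Case 2:} \emph{$N<N_0$ and $M$ is large.} By admissibility, $\phi$ has a point $\beta$ of portrait $(1,N)$. Fix one such point for each relevant $N$. It is not exceptional, and it retains its portrait modulo all but finitely many places. By Lemma~\ref{lem:cht}, fix four points of some $\phi^{-k}(\beta)$ with nonconstant cross-ratio. This cross-ratio is not a $Q$th power in their field of definition when $Q$ is large.

Apply Lemma~\ref{lem:abc} to $\gamma=\phi^{M-1-k}(\alpha)$, which is not preperiodic and has height at least $d^{M-1-k}\varepsilon-O(1)$. The number of places at which $\phi^{M-1}(\alpha)\equiv\beta$ tends to infinity with $M$, uniformly in $\alpha$. For large $M$, one of these places is not above $S$ and preserves the portrait of $\beta$. There $\alpha$ has portrait $(M,N)$.

\textbf{Case 3:} \emph{$\phi$ is isotrivial.} Choose a M\"obius map $\sigma$ over a finite extension $E/L$ such that $\psi=\sigma\phi\sigma^{-1}\in K(z)$. Since $\hhat(\alpha)>0$, the function $\sigma(\alpha)$ is nonconstant, so it takes every value in $\bbP^1(K)$. We must avoid a bounded number of places of $E$, namely those above $S$ and those where $\sigma$ has bad reduction. All preperiodic points of $\psi$ lie in $\bbP^1(K)$. It therefore suffices to show that the number $\nu(M,N)$ of points of portrait $(M,N)$ for $\psi$, when nonzero, tends to infinity with $M+N$.

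For $M=0$ we have $\nu(0,N)\ge N$. If $\nu(M,N)>0$ for some $M\ge1$, then $\psi$ is not injective. So only finitely many points, say $r$ of them, have a single preimage. It follows that $\nu(1,N)\ge N-r$. It also follows that $\nu(j+1,N)\ge\nu(j,N)$ for $j\ge1$, with equality for at most $r$ values of $j$. Hence $\nu(M,N)\ge\max\{M,N\}-r$. \qed

\section{Further questions}\label{sec:further}

The set $\mathcal Z$ of \cite{GNT} is effectively computable, but we have not made Theorem~\ref{thm:general} effective. An explicit bound for $k_0$ and $Q$ in Lemma~\ref{lem:uniform} would be the main step toward doing so.

One can also ask how many parameters realize a given portrait. In the setting of \S\ref{sec:tame}, each nonzero root of $\Phi_N(\beta,t)$ has multiplicity at least $Q$, so there are at most $D(N)H/Q$ parameters that are $N$-good. We do not know whether, for fixed $\beta\neq0$, their number is asymptotic to this bound as $N\to\infty$.

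\end{document}
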